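\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GLi}{\overline{GL}(\infty)}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Toroidal $q$-Opers via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koroteev and Zeitlin identified nondegenerate $Z$-twisted toroidal Miura $q$-opers with solutions of the $QQ$-systems of affine type $A$. We give a short self-contained proof. Each entry of the diagonalizing gauge transformation is obtained from the preceding one by a partial fraction decomposition, and is checked by the $q$-Leibniz rule. The proof uses no Bethe equations, Wronskian minors or B\"acklund transformations. We also supply a nonresonance condition on the twist which the original statement omits, and show that the statement is false without it.
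\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: From Bethe equations to toroidal opers}

\subsection{Bethe ansatz and $QQ$-systems}
The spectrum of an XXZ spin chain is governed by a system of algebraic equations, the Bethe equations. Their unknowns can be collected into polynomials $Q^+_i(z)$, one for each vertex of the Dynkin diagram. In general position the equations say that each $Q_i^+$ has a polynomial partner $Q_i^-$, the twisted $q$-Wronskian of the pair being prescribed in terms of the neighboring $Q_j^+$. These relations form the \emph{$QQ$-system}. The pattern persists for quantum toroidal $\mathfrak{gl}_1$, whose Bethe ansatz was developed by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, and whose $QQ$-system is due to Frenkel and Hernandez \cite{FH}.

\subsection{Geometric interpretation}
In \cite{KSZ,FKSZ} the $QQ$-system was related to Miura $q$-opers, which are $q$-difference connections $A(z)$ on $\mathbb{P}^1$ equipped with two flags. Such an oper is \emph{$Z$-twisted} if $A(z)=v(qz)Zv(z)^{-1}$, where $Z$ is constant and diagonal and $v(z)$ is rational and triangular. Koroteev and Zeitlin \cite{KZ} carried these notions over to a group $\GLi$ of infinite matrices, and called an oper \emph{toroidal} when its matrix is periodic up to rescaling. Their main theorem \cite[Theorems 10.5 and 10.7]{KZ} matches nondegenerate $Z$-twisted toroidal Miura $q$-opers with nondegenerate solutions of the $QQ$-system of type $\widehat A_{N-1}$, $N\ge1$. A different construction, which attaches operators of finite order to toroidal Bethe equations, is studied in \cite{FJM}.

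\subsection{Earlier proofs}
The difficulty lies in one implication. A solution of the $QQ$-system supplies the diagonal and the first superdiagonal of $v(z)^{-1}$, and the other entries have to be found. Each of them obeys a first order difference equation with the preceding entry on its right-hand side. In general such an equation has no rational solution.

One method is the reproduction procedure of Mukhin and Varchenko \cite{MV}, which appears in \cite{FKSZ} as a chain of B\"acklund transformations. It replaces one $Q_i^+$ at a time by $Q_i^-$, and one must control the genericity of the intermediate solutions.

The other method uses the Bethe equations as a test of solvability, in three steps. One derives the Bethe equations, converts them into the Bethe equations of the next difference equation, and proves that the latter imply solvability. Li and Tarasov \cite[Section 4]{LT} did this in finite rank, with divisibility conditions and B\'ezout identities, as part of a stronger theorem on Wronskians. The proof in \cite[Theorem 5.6]{KZ} matches residues and treats common roots separately. A recent elliptic version, for simple roots, is \cite[Proposition 2.3]{K}. To reach infinite rank, \cite{KZ} also uses Miura--Pl\"ucker opers in the fermionic Fock space and reorders infinite products of exponentials.

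\subsection{Goals of this paper}

\subsubsection{A direct construction}
We replace the three steps by a formula for the solution. \emph{Multiply the preceding entry by $Q_j^-/Q_j^+$ and keep the partial fraction with denominator $Q_j^+$. Up to a polynomial, this is the next entry.} The verification is one $q$-integration by parts (Proposition \ref{prop:main}). No solvability criterion is needed, and multiple or common roots require no separate treatment. This step does not even use the coprimality of $Q_j^+(z)$ and $Q_j^+(qz)$, on which the second method rests. It uses coprimality of neighboring polynomials instead, which is assumed in \cite{KZ} though not in \cite{LT}.

The definitions and the recursion to be solved are those of \cite{KZ}. The device of solving a difference equation up to a polynomial and then correcting the error is standard, see \cite[Section 2]{MV}.

\subsubsection{The hypotheses}
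Our conditions on the polynomials are weaker than those of \cite{KZ}, see Remark \ref{rem:nondeg}. The condition on $Z=\diag(\xi_i)$, however, needs a correction. In \cite{KZ} only the ratios $\xi_i/\xi_{i+1}$ are required to avoid powers of $q$, while the matching of polynomial parts in the proof uses this for distant indices too. We state the missing condition as (Z2) below. Section \ref{sec:res} gives counterexamples without it, and shows that under the printed hypothesis the theorem holds once $v(z)$ is allowed to contain $\log z$.

\subsubsection{Structure of the paper}
Section \ref{sec:opers} recalls the definitions in matrix form. Section \ref{sec:QQ} proves the correspondence for $\GLi$, and with it the one for $SL(r+1)$. Section \ref{sec:tor} obtains the toroidal theorems by passing to fixed points.

\section{Miura $(\GLi,q)$-opers}\label{sec:opers}

\subsection{Group-theoretic data}
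Fix $q\in\C^\times$, not a root of unity. For a function or matrix $f$ we write
\[
\bar f(z)=f(qz).
\]
A rational function with $\bar f=f$ is constant, as its Laurent series at $0$ shows.

Matrices are indexed by $\Z\times\Z$ and have entries in $\C(z)$. The $E_{ij}$ are the matrix units. Let $B_+(z)$ be the group of upper triangular matrices with nonzero diagonal entries. Each entry of a product in this group is a finite sum. The group $\GLi(z)$ consists of the products $gb$, where $b\in B_+(z)$ and $g$ is an invertible matrix differing from the identity in finitely many entries. Let $N_-(z)$ be the group of lower unitriangular $g$ of this kind. By the Bruhat decomposition of a finite block, every element of $\GLi(z)$ lies in $N_-(z)wB_+(z)$ for a permutation $w$ that moves finitely many indices.

\subsection{Miura opers with regular singularities}
Fix nonzero polynomials $\Lambda_i(z)$, $i\in\Z$. We write the definitions of \cite[Sections 8 and 9]{KZ} in a trivialization adapted to the oper flag. A \emph{$q$-oper with regular singularities determined by the $\Lambda_i$} is then a matrix $A\in\GLi(z)$ with $A_{i,i+1}=\Lambda_i$ and $A_{ij}=0$ for $j>i+1$. A \emph{Miura $q$-oper} has in addition an invariant flag, that is, a coset $gB_+(z)$ with $\bar g^{-1}Ag\in B_+(z)$.

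Gauge transformations from $N_-(z)$ do not change the entries of $A$ above the diagonal, so we may take $g$ to be a permutation $w$. Since $w^{-1}Aw$ is upper triangular and $A_{i,i+1}\neq0$, we have $w^{-1}(i)<w^{-1}(i+1)$ for all $i$. Hence $w=1$. (This is the argument of \cite[Section 2]{BSZ} for differential opers.) Thus a Miura $q$-oper is given by an upper bidiagonal matrix with superdiagonal $(\Lambda_i)$. As in \cite{KZ}, we identify the oper with this matrix.

\subsection{$Z$-twisted opers and nondegeneracy}
Fix $Z=\diag(\xi_i)$ with $\xi_i\in\C^\times$.

\begin{Def}
A Miura $q$-oper $A$ is \emph{$Z$-twisted} if $A=\bar vZv^{-1}$ for some $v\in B_+(z)$.
\end{Def}

Writing $v_{ii}=Q_i/Q_{i-1}$ with $Q_i\in\C(z)^\times$, we see that such an oper equals
\begin{equation}\label{eq:A}
A_Q=\sum_i\xi_i\,\frac{\bar Q_i\,Q_{i-1}}{Q_i\,\bar Q_{i-1}}\,E_{ii}+\sum_i\Lambda_iE_{i,i+1}.
\end{equation}

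\begin{Def}
A sequence $Q=(Q_i)$ is \emph{nondegenerate} if every $Q_i$ is a polynomial with $Q_i(0)=1$, and
\begin{itemize}
\item[(N1)] $Q_i(z)$ is coprime to $Q_{i-1}(z)$ and to $Q_{i-1}(qz)$;
\item[(N2)] $Q_i(z)$ is coprime to $Q_i(q^nz)$ for all $n\ge1$.
\end{itemize}
A $Z$-twisted Miura $q$-oper is \emph{nondegenerate} if it equals $A_Q$ for such a sequence.
\end{Def}

The matrix $A_Q$ determines the nondegenerate sequence $Q$. Indeed, its diagonal determines $Q_i/Q_{i-1}$ up to a constant, and this fraction is in lowest terms.\footnote{Nothing changes if opers are counted up to isomorphism. An isomorphism preserves both flags, so it is a diagonal gauge transformation, and it multiplies the functions $\rho_i$ of \eqref{eq:rho} by constants. By (N1) the reduced denominator of $\rho_i/\Lambda_i$ is $Q_i\bar Q_i$, and this product determines $Q_i$.}

\begin{Rem}\label{rem:nondeg}
Two nonzero numbers are \emph{$q$-distinct} if their ratio is not in $q^\Z$. In \cite[Definitions 9.6 and 9.7]{KZ} the zeros of the polynomials $Q_i$, $Q_{i\pm1}$ must be mutually $q$-distinct, which gives (N1), (N2) and $Q_i(0)\ne0$. (The requirement has to cover two different zeros of the same $Q_i$, see Remark \ref{rem:N2}.) Further conditions there involve the zeros of the $\Lambda_k$ and of the polynomials $Q^-_i$ below. We do not need them. Since the oper determines both $Q_i$ and $Q_i^-$, any of them may be imposed on the two sides of our bijections at once.

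The $Q_i$ of \cite{KZ} are monic. The rescaling $Q_i\mapsto c_iQ_i$, $Q_i^-\mapsto c_{i-1}c_i^{-1}c_{i+1}Q_i^-$ passes between the two normalizations.
\end{Rem}

\section{$Z$-twisted Miura $q$-opers and $QQ$-systems}\label{sec:QQ}

\subsection{The $QQ$-system}
We continue to write $Q_i$ for $Q_i^+$. The $QQ$-system of $\GLi$ is
\begin{equation}\label{eq:QQ}
\xi_iQ_i(qz)Q_i^-(z)-\xi_{i+1}Q_i(z)Q_i^-(qz)=\Lambda_i(z)Q_{i-1}(qz)Q_{i+1}(z),\qquad i\in\Z.
\end{equation}
A \emph{nondegenerate solution} is a solution in polynomials for which $(Q_i)$ is nondegenerate. Put
\begin{equation}\label{eq:rho}
\nabla_{ij}f=\xi_if-\xi_j\bar f,\qquad
\phi_i=\frac{Q_i^-}{Q_i},\qquad
\rho_i=\frac{\Lambda_i\,\bar Q_{i-1}\,Q_{i+1}}{Q_i\,\bar Q_i}.
\end{equation}
Then \eqref{eq:QQ} reads $\nabla_{i,i+1}\phi_i=\rho_i$. We use two conditions on the twist, of which the first is the standing assumption of \cite{KZ}:
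\begin{itemize}
\item[(Z1)] $\xi_i/\xi_{i+1}\notin q^\Z$ for all $i$;
\item[(Z2)] $\xi_i/\xi_j\notin\{1,q,q^2,\dots\}$ for all $i<j$.
\end{itemize}
Note that $\nabla_{ij}z^m=(\xi_i-q^m\xi_j)z^m$. So under (Z1) the operator $\nabla_{i,i+1}$ preserves the order of a rational function at $0$, and in particular is injective. Under (Z2) the operator $\nabla_{ij}$ maps $\C[z]$ onto itself for $i<j$.

\begin{Lem}\label{lem:rec}
The oper $A_Q$ is $Z$-twisted if and only if there are $u_{ij}\in\C(z)$, $i\le j$, such that
\begin{equation}\label{eq:rec}
u_{ii}=1,\qquad \nabla_{i,j+1}\,u_{i,j+1}=\rho_j\,\bar u_{ij}.
\end{equation}
\end{Lem}

\begin{proof}
For $D=\diag(Q_i/Q_{i-1})$ we have $\bar D^{-1}A_QD=Z+\sum_j\rho_jE_{j,j+1}$. In terms of $u=v^{-1}D$, the equation $A_Q=\bar vZv^{-1}$ therefore becomes
\[
\bar u\,\Big(Z+\sum_j\rho_jE_{j,j+1}\Big)=Zu.
\]
The diagonal entries say that the $u_{ii}$ are constants, and we make them $1$ by rescaling the rows of $u$. The entry $(i,j+1)$ is \eqref{eq:rec}.
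\end{proof}

\subsection{From opers to the $QQ$-system}
For $j=i$, equation \eqref{eq:rec} says that $Q_i^-=Q_iu_{i,i+1}$ is a rational solution of \eqref{eq:QQ}.

\begin{Lem}\label{lem:poly}
Assume \textup{(Z1)} and let $Q$ be nondegenerate. A rational solution $Q_i^-$ of \eqref{eq:QQ} is unique, and it is a polynomial.
\end{Lem}

\begin{proof}
By (Z1), $\phi_i$ is unique, and it is regular at $0$ because $\rho_i$ is. Suppose that $Q_i^-$ has poles on some $q^\Z$-orbit in $\C^\times$, the first being $w$ and the last $q^nw$, $n\ge0$. At $z=q^{-1}w$ the function $Q_i^-(qz)$ has a pole and $Q_i^-(z)$ does not, so \eqref{eq:QQ} forces $Q_i(q^{-1}w)=0$. At $z=q^nw$ the roles are reversed, so $Q_i(q^{n+1}w)=0$. This contradicts (N2).
\end{proof}

\subsection{From the $QQ$-system to opers}
The next proposition is the main step.

\begin{Prop}\label{prop:main}
Assume \textup{(Z2)}. Let the polynomials $Q_i\neq0$ and $Q_i^-$ satisfy \eqref{eq:QQ} and \textup{(N1)}. Then \eqref{eq:rec} has a solution in which every $Q_{j-1}u_{ij}$ is a polynomial.
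\end{Prop}

\begin{proof}
Fix $i$, write $u_j=u_{ij}$, and start with $u_{i-1}=0$, $u_i=1$. Suppose that for some $j\ge i$
\[
Q_{j-2}u_{j-1},\ Q_{j-1}u_j\in\C[z],\qquad \nabla_{ij}u_j=\rho_{j-1}\bar u_{j-1},
\]
as is the case for $j=i$. Since $Q_{j-1}$ and $Q_j$ are coprime, there is a partial fraction decomposition
\[
u_j\phi_j=\alpha+\beta,\qquad Q_{j-1}\alpha,\ Q_j\beta\in\C[z].
\]
Consider the function
\begin{align}
R&=\xi_i\beta+\xi_{j+1}\bar\alpha-\xi_j\bar u_j\phi_j\notag\\
&=\nabla_{i,j+1}\beta-\rho_j\bar u_j\label{eq:parts}\\
&=\rho_{j-1}\bar u_{j-1}\phi_j-\nabla_{i,j+1}\alpha.\notag
\end{align}
The second line follows from the first by substituting $\bar\alpha=\bar u_j\bar\phi_j-\bar\beta$ and using $\nabla_{j,j+1}\phi_j=\rho_j$. The third follows from the first by substituting $\beta=u_j\phi_j-\alpha$ and using the equation for $u_j$.

The factor $\bar Q_{j-1}$ of $\rho_j$ clears the denominator of $\bar u_j$, and the factor $\bar Q_{j-2}Q_j$ of $\rho_{j-1}$ clears that of $\bar u_{j-1}\phi_j$. Hence the three lines of \eqref{eq:parts} have the respective denominators
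\[
\bar Q_{j-1}Q_j,\qquad Q_j\bar Q_j,\qquad Q_{j-1}\bar Q_{j-1}.
\]
These have no common zero: by (N1), a zero of $\bar Q_{j-1}$ is not a zero of the second, and a zero of $Q_j$ is not a zero of the third. So $R$ is a polynomial. By (Z2), $R=\nabla_{i,j+1}h$ with $h\in\C[z]$. Put $u_{j+1}=\beta-h$. Then $Q_ju_{j+1}$ is a polynomial, and the second line of \eqref{eq:parts} gives $\nabla_{i,j+1}u_{j+1}=\rho_j\bar u_j$.
\end{proof}

The equality of the last two lines of \eqref{eq:parts} is the Leibniz rule
$\nabla_{ik}(fg)=(\nabla_{ij}f)\,g+\bar f\,\nabla_{jk}g$ for the product $u_j\phi_j$. This is the integration by parts of the title.

\begin{Thm}\label{thm:inf}
Assume \textup{(Z1)} and \textup{(Z2)}. The map $(Q_i,Q_i^-)\mapsto A_Q$ is a bijection from the nondegenerate solutions of \eqref{eq:QQ} to the nondegenerate $Z$-twisted Miura $(\GLi,q)$-opers with regular singularities determined by the $\Lambda_i$.
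\end{Thm}

\begin{proof}
The oper $A_Q$ is $Z$-twisted by Proposition \ref{prop:main} and Lemma \ref{lem:rec}. The map is surjective by Lemmas \ref{lem:rec} and \ref{lem:poly}. It is injective because $A_Q$ determines $Q$, which determines the $Q_i^-$ by Lemma \ref{lem:poly}.
\end{proof}

\subsection{The extended $QQ$-system and Bethe equations}
The following remarks are not needed for the toroidal theorems.

\begin{Rem}
After clearing denominators, \eqref{eq:rec} is the extended $QQ$-system of \cite{KZ} for the polynomials $Q^-_{i,\dots,j}=Q_ju_{i,j+1}$. The matrices $v^{-1}=uD^{-1}$ and $v$ have poles only at zeros of the $Q_j$. All the proofs apply verbatim to matrices indexed by $1,\dots,r+1$, with $Q_0=Q_{r+1}=1$. Then $\det v=1$, and we obtain the correspondence for $SL(r+1)$ of \cite[Theorem 5.8]{KZ}.
\end{Rem}

\begin{Rem}
The Bethe equations are recovered by the usual rank one argument \cite{MV}. Let $Q$ be nondegenerate with simple zeros, and let $T_i$ be the right-hand side of \eqref{eq:QQ}. Evaluating \eqref{eq:QQ} at a zero $w$ of $Q_i$ and at $q^{-1}w$ prescribes $Q_i^-(w)$ twice. The two values agree exactly when
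\[
\xi_iQ_i(qw)T_i(q^{-1}w)+\xi_{i+1}Q_i(q^{-1}w)T_i(w)=0.
\]
If this holds for all $w$, an interpolating polynomial solves \eqref{eq:QQ} up to a multiple of $Q_i\bar Q_i$. By (Z1), adding a suitable multiple of $Q_i$ removes the error.
\end{Rem}

\begin{Rem}\label{rem:N2}
Without (N2) the correspondence fails already for $SL(2)$. The functions $Q_1=(z-1)(z-q^2)$ and $Q_1^-=1/(z-q)$ solve \eqref{eq:QQ} with $\Lambda_1=q\xi_1(qz-1)-q^{-1}\xi_2(z-q^2)$. So the oper is $Z$-twisted, and for generic $Z$ the zero of $\Lambda_1$ is $q$-distinct from those of $Q_1$, yet $Q_1^-$ is not a polynomial.
\end{Rem}

\section{Toroidal $q$-opers}\label{sec:tor}

\subsection{The periodicity condition}
Fix $p,\xi\in\C^\times$ and $N\ge1$, and let $\cV=\sum_iE_{i,i-1}$.

\begin{Def}[{\cite[Definitions 10.4 and 10.6]{KZ}}]
A $Z$-twisted Miura $q$-oper is \emph{$N$-toroidal} if $\cV^NA(z)\cV^{-N}=\xi^NA(p^Nz)$, that is, if
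\begin{equation}\label{eq:tor}
A_{ij}(z)=\xi^NA_{i+N,j+N}(p^Nz)\qquad\text{for all }i,j.
\end{equation}
\end{Def}

A nondegenerate oper has $A_{ii}(0)=\xi_i$ and $A_{i,i+1}=\Lambda_i$. So it can be $N$-toroidal only if
\begin{equation}\label{eq:data}
\xi_i=\xi^N\xi_{i+N},\qquad \Lambda_i(z)=\xi^N\Lambda_{i+N}(p^Nz),
\end{equation}
which we assume from now on.

\begin{Lem}\label{lem:fold}
Under the bijection of Theorem \ref{thm:inf}, the $N$-toroidal opers correspond to the solutions with
\begin{equation}\label{eq:per}
Q_i^\pm(z)=Q_{i+N}^\pm(p^Nz)\qquad\text{for all }i.
\end{equation}
For sequences satisfying \eqref{eq:per}, it suffices to impose \eqref{eq:QQ}, \textup{(N1)} and \textup{(N2)} for $N$ consecutive values of $i$.
\end{Lem}

\begin{proof}
Put $(\tau Q^\pm)_i(z)=Q^\pm_{i+N}(p^Nz)$. By \eqref{eq:data}, equation $i$ of \eqref{eq:QQ} for $\tau Q^\pm$ is $\xi^N$ times equation $i+N$ for $Q^\pm$, taken at $p^Nz$. Conditions (N1) and (N2) shift in the same way. This proves the second claim, and shows that $\tau$ acts on nondegenerate solutions.

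For $A=A_Q$, the right-hand side of \eqref{eq:tor} is the entry $(i,j)$ of $A_{\tau Q}$. So $A_Q$ is $N$-toroidal if and only if a solution and its image under $\tau$ give the same oper. By Theorem \ref{thm:inf} this means that the solution is fixed by $\tau$.
\end{proof}

\subsection{Miura $1$-toroidal $q$-opers}
Let $N=1$ and $\Lambda=\Lambda_0$. Then $\xi_i/\xi_{i+n}=\xi^n$, so (Z1) and (Z2) become
\begin{equation}\label{eq:xi}
\xi\notin q^\Z,\qquad \xi^n\neq q^m\quad(n\ge1,\ m\ge0).
\end{equation}

\begin{Thm}\label{thm:one}
Assume \eqref{eq:xi}. The nondegenerate $Z$-twisted $1$-toroidal Miura $q$-opers with regular singularities determined by $\Lambda$ are in bijection with the polynomial solutions of the $\widehat A_0$ $QQ$-system
\begin{equation}\label{eq:A0}
\xi\,\cQ^+(qz)\cQ^-(z)-\cQ^+(z)\cQ^-(qz)=\Lambda(z)\,\cQ^+(p^{-1}z)\,\cQ^+(pqz)
\end{equation}
which are nondegenerate, meaning that $\cQ^+(0)=1$ and that $\cQ^+(z)$ is coprime to $\cQ^+(pz)$, to $\cQ^+(pqz)$ and to all $\cQ^+(q^nz)$, $n\ge1$.
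\end{Thm}

\begin{proof}
The sequences satisfying \eqref{eq:per} are $Q_i^+(z)=\cQ^+(p^{-i}z)$, $Q_i^-(z)=\xi_1^{-1}\cQ^-(p^{-i}z)$. For $i=0$, equation \eqref{eq:QQ} becomes \eqref{eq:A0}, and (N1), (N2) become the stated conditions. Apply Lemma \ref{lem:fold}.
\end{proof}

For $p=t_1$ and $q=(t_1t_2)^{-1}$, equation \eqref{eq:A0} is the $QQ$-system of quantum toroidal $\mathfrak{gl}_1$ with parameters $t_1,t_2$, in the form used in \cite{KZ} for the ADHM moduli spaces.

\subsection{Miura $N$-toroidal $q$-opers}

\begin{Thm}\label{thm:N}
Assume \textup{(Z1)} and \textup{(Z2)}. The nondegenerate $Z$-twisted $N$-toroidal Miura $q$-opers with regular singularities determined by $\Lambda_1,\dots,\Lambda_N$ are in bijection with the nondegenerate solutions of the $\widehat A_{N-1}$ $QQ$-system. These are the polynomials $Q_1^\pm,\dots,Q_N^\pm$ that satisfy $Q_i^+(0)=1$, \eqref{eq:QQ}, \textup{(N1)} and \textup{(N2)} for $1\le i\le N$, where the cycle is closed by
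\begin{equation}\label{eq:seam}
Q_0^+(z)=Q_N^+(p^Nz),\qquad Q_{N+1}^+(z)=Q_1^+(p^{-N}z),\qquad \xi_{N+1}=\xi^{-N}\xi_1.
\end{equation}
\end{Thm}

\begin{proof}
The polynomials $Q_1^\pm,\dots,Q_N^\pm$ extend uniquely to sequences satisfying \eqref{eq:per}, and the extension obeys \eqref{eq:seam}. Apply Lemma \ref{lem:fold}.
\end{proof}

The system displayed in \cite[Theorem 10.7]{KZ} suppresses the powers of $p$ and $\xi$ in \eqref{eq:seam}. As we have seen, the definition forces them.

\subsection{Examples: resonant twists}\label{sec:res}
We show that (Z2) cannot be dropped. Take $N=1$ and $\cQ^+=1$. Under (Z1), equation \eqref{eq:A0} has a polynomial solution $\cQ^-$ for every $\Lambda$. For $f_k=u_{0k}$, the recursion \eqref{eq:rec} is
\begin{equation}\label{eq:ex}
f_0=1,\qquad \xi^kf_k(z)-f_k(qz)=\Lambda(p^{1-k}z)f_{k-1}(qz).
\end{equation}
Let $\xi=2$, $p=3$, $q=4$ and $\Lambda=1+z$. Then $Z$ is regular, (Z1) holds, and $\cQ^-=f_1=1-z/2$ gives a solution that is nondegenerate in the sense of \cite{KZ}. The next equation is
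\[
4f_2(z)-f_2(4z)=(1+z/3)(1-2z).
\]
In the Laurent expansion at $0$, the coefficient of $z$ is $0$ on the left and $-5/3$ on the right. By Lemma \ref{lem:rec}, the oper attached to this solution is not $Z$-twisted.

The same happens for every $\xi\notin q^\Z$ excluded by \eqref{eq:xi}. Choose the least $n\ge1$ with $\xi^n\in q^\Z$. Then $\xi^n=q^m$ with $m\ge0$, and we take $\Lambda=1+z^{\max(m,1)}$. For $k<n$, \eqref{eq:ex} determines polynomials $f_k$ with $f_k(0)=\prod_{l=1}^k(\xi^l-1)^{-1}$. For $k=n$, the coefficient of $z^m$ vanishes on the left. On the right it is a polynomial in $p^{-1}$ with leading coefficient $f_{n-1}(0)\ne0$. So the oper fails to be $Z$-twisted for all but finitely many $p$.

\begin{Rem}
Logarithms remove this obstruction, as they do in \cite{LT}. Adjoin a variable $\ell=\log z/\log q$ with $\bar\ell=\ell+1$, and let the entries of $v$ above the diagonal lie in $\C(z)[\ell]$. With this meaning of ``$Z$-twisted'', Theorems \ref{thm:inf}, \ref{thm:one} and \ref{thm:N} hold under (Z1) alone. Indeed, $g(\ell)\mapsto\xi_ig(\ell)-q^m\xi_jg(\ell+1)$ is always surjective on $\C[\ell]$. Hence $\nabla_{ij}$ maps $\C[z,\ell]$ onto itself, and the proof of Proposition \ref{prop:main} applies with $\C[z,\ell]$ in place of $\C[z]$. Conversely, $u_{i,i+1}$ cannot involve $\ell$, since otherwise $\nabla_{i,i+1}$ would annihilate its leading coefficient in $\ell$. So Lemma \ref{lem:poly} applies as before.
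\end{Rem}

\end{document}
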